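\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

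\title{\Large\textsc{A short proof of well-posedness for the\\
multi-time Dirac-Fock-Podolsky model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Dirac, Fock, and Podolsky, each of $N$ electrons carries its
own time variable and obeys its own Dirac equation, and all of them are
coupled to one quantized field. For a scalar field with ultraviolet cut-off,
Deckert and Nickel proved that these equations have a unique joint solution.
We give a short, self-contained proof of their result, for the same initial
data and for all field masses including zero. The solution is the final state
of a single Schr\"odinger equation in which particle $j$ is switched off at
time $t_j$. Duhamel's formula gives its time derivatives. Both the multi-time
equations and uniqueness then follow by pairing with a test function that is
evolved backwards in time. The proof needs no self-adjointness or
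invariant-domain theorem, no ordering of the time variables, and no induction.
\end{abstract}

\section{Introduction}

\subsection{The consistency problem for multi-time models}

Simultaneity depends on the frame of reference. For this reason Dirac
\cite{Dirac}, and Dirac, Fock, and Podolsky \cite{DFP}, described $N$
relativistic particles by a wave function $\psi(t_1,\bx_1,\dots,t_N,\bx_N)$ of
$N$ space-time points. Such a function must obey $N$ evolution equations at
once, and Bloch \cite{Bloch} observed that this is possible only under an
integrability condition. The condition essentially excludes interaction by
potentials \cite{PT,DN16}, but it allows interaction through a quantized field.

Deckert and Nickel \cite{DN} turned the latter observation into a theorem. They
proved existence and uniqueness of solutions for the Dirac-Fock-Podolsky model
with a cut-off scalar field. Their notion of solution goes back to Petrat and
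Tumulka \cite{PT}, who had treated potentials of finite range. Lill, Nickel,
and Tumulka \cite{LNT} later solved a related model in which the bosons have
time variables as well. To our knowledge, the argument of \cite{DN} has remained
the only proof for the model considered here.

The purpose of this note is to replace that argument by a much shorter one.
Subsection~\ref{sec:informal} describes the model informally and compares the
two proofs. Section~\ref{sec:model} contains the definitions and the two
theorems, and Section~\ref{sec:proofs} contains the proofs. The Ehrenfest
equation for the field, which is also discussed in \cite{DN}, is a separate
computation at equal times and is not revisited.

\subsection{The multi-time model}\label{sec:informal}

The equations to be solved are
\begin{equation}\label{eq:system}
 i\partial_{t_j}\psi=\cH_j(t_j)\psi,\qquad
 \cH_j(t)=\cH^0_j+\varphi_j(t),\qquad j=1,\dots,N.
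\end{equation}
Here $\cH_j^0$ is the free Dirac operator of particle $j$, and $\varphi_j(t)$
is a free scalar field at the point $(t,\bx_j)$, averaged over a region of
diameter at most $\delta$. The operators $\cH_j(t_j)$ and $\cH_l(t_l)$ commute
where $|\bx_j-\bx_l|>\delta+|t_j-t_l|$. The task is to turn this local
statement about unbounded operators into a solution of \eqref{eq:system}.

\paragraph{Mathematical challenges.}
There are three points at which work is required.
\begin{enumerate}
\item The single-time dynamics must be constructed and shown to preserve
smoothness. In \cite{DN} this rests on Nelson's commutator theorem, analytic
vectors, and a theorem of Huang \cite{Huang}, while finite propagation speed is
adapted from \cite{SZ}. We use one commutator bound, which can be read off in
momentum space, and two elementary energy estimates.
\item The solution must be differentiated in each time variable. In \cite{DN}
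it is written as a product of propagators that depends on the order of the
times. We write the same function as the final state of one evolution equation.
A single formula then gives all its derivatives, also where times coincide.
\item The Hamiltonian of one particle must be commuted past the evolution of the
others. This is the longest step in \cite{DN} (Lemma~13 and Theorem~14 there).
It involves bounded approximations of the field, an auxiliary weak equation, and
support estimates for a telescoping sum. We replace it by the one-line
computation \eqref{eq:key}. The same device proves uniqueness.
\end{enumerate}

Several of the ideas are borrowed. Evolution along a path in the space of time
variables is discussed in \cite[Sec.~2.3]{PT}, and our path is the one
underlying the product formula of \cite{DN}. Differentiating an evolution with
respect to a switching function is familiar from Bogoliubov's approach to the
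$S$-matrix \cite{BS}. Lemma~\ref{lem:flow} follows the usual scheme of
regularization and Gr\"onwall estimates, an abstract version of which is given
by Maspero and Robert \cite[Thm.~1.2]{MR}. Lemma~\ref{lem:support} uses the
classical argument by current conservation, as in \cite[Lemma~14]{PT}. Proving
uniqueness with the adjoint equation is Holmgren's method. All of these steps
are proved below. Beyond basic analysis, we use only the standard properties of
creation and annihilation operators and the finite propagation speed of the
classical Klein-Gordon equation.

\section{Definition of the model and main results}\label{sec:model}

The model is that of \cite{DN}. We write $\bt=(t_1,\dots,t_N)$ and
$X=(\bx_1,\dots,\bx_N)$. Scalar products are antilinear in the first argument,
and the Fourier transform is unitary.

\paragraph{Field operator with cut-off.}
Let $\F$ be the bosonic Fock space over $L^2(\R^3)$, let $K=4^N$, and let
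$\sH=L^2(\R^{3N},\F^K)$. Fix a field mass $\mu\ge0$ and put
$\omega(\bk)=\sqrt{\bk^2+\mu^2}$. The field energy $\cH_f$ multiplies the
$\nu$-boson sector by $\omega(\bk_1)+\dots+\omega(\bk_\nu)$. With the usual
operators $a(g)=\int\overline{g(\bk)}a(\bk)\,d^3\bk$ and
$a^\dagger(g)=\int g(\bk)a^\dagger(\bk)\,d^3\bk$, we set
\[
 \Phi_j(g)=a\big(e^{-i\bk\cdot\bx_j}g\big)+a^\dagger\big(e^{-i\bk\cdot\bx_j}g\big).
\]
Fix $\delta>0$ and a real function $\rho\in C_c^\infty(\R^3)$ supported in the
open ball of radius $\delta/2$ about the origin. The operators in
\eqref{eq:system} are
\[
 \cH_j^0=-i\balpha_j\cdot\nabla_j+m\beta_j,\qquad
 \varphi_j(t)=\Phi_j(g_t),\qquad
 g_t=\overline{\hat\rho}\;\omega^{-1/2}e^{i\omega t},
\]
where $\balpha_j,\beta_j$ are the Dirac matrices of particle $j$.

We measure regularity with the operator $\Lambda=1+(-\triangle)^{1/2}+\cH_f$,
where $\triangle$ is the Laplacian on $\R^{3N}$. Put
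\[
 \|u\|_n=\|\Lambda^nu\|,\qquad
 \sE=\bigcap_{n\in\N_0}\dom(\Lambda^n),\qquad
 \sD=\{u\in\sE:\ \supp u\subset\R^{3N}\text{ is compact}\}.
\]
The norms $\|\cdot\|_n$ make $\sE$ a Fr\'echet space, and limits in $\sE$ refer
to all of them. A vector lies in $\sE$ exactly if it lies in the domain of every
power of $\triangle$ and of $\cH_f$. By Fourier inversion it is then a smooth
function $\R^{3N}\to\F^K$. Thus $\sD$ is the space of initial data of
\cite{DN}; compare the proof of Corollary~10 there. For any open
$S\subset\R^{3N}$, the elements of $\sD$ supported in $S$ are dense in
$L^2(S,\F^K)$.

\paragraph{Multi-time evolution equations and solution sense.}
The equations are imposed on the set $\sS_\delta\subset\R^{4N}$ of
configurations such that, for all $j\ne l$,
\[
 t_j=t_l\qquad\text{or}\qquad|\bx_j-\bx_l|>\delta+|t_j-t_l|.
\]
Its slices $S(\bt)=\{X:(t_1,\bx_1,\dots,t_N,\bx_N)\in\sS_\delta\}$ are open in
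$\R^{3N}$. Given $X\in S(\bt)$, join $j$ and $l$ if
$|\bx_j-\bx_l|\le\delta+|t_j-t_l|$. We call the connected components of this
graph \emph{blocks}. All particles of a block have the same time.

\begin{definition}[Solution sense]\label{def:solution}
A map $\psi:\R^N\to\sH$ is a \emph{solution of the multi-time system} if
\begin{enumerate}
\item[i)] it is differentiable;
\item[ii)] $\psi(\bt)$, $\partial_{t_j}\psi(\bt)$, and $\cH_j(t_j)\psi(\bt)$ can
be evaluated at every $X\in S(\bt)$, for all $\bt$ and $j$;
\item[iii)] for all $\bt$, all $X\in S(\bt)$, and each block $P$ of this
configuration,
\[
 \sum_{j\in P}\big(i\partial_{t_j}\psi(\bt)\big)(X)
 =\sum_{j\in P}\big(\cH_j(t_j)\psi(\bt)\big)(X).
\]
\end{enumerate}
\end{definition}

This is Definition~1 of \cite{DN}, with the factor $i$ from \eqref{eq:system}
written out. We give ii) a weak meaning. On $S(\bt)$, the expression
$\cH_j(t_j)\psi(\bt)$ is required to be a locally integrable function $f$ with
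$\langle v,f\rangle=\langle\cH_j(t_j)v,\psi(\bt)\rangle$ for all $v\in\sD$
supported in $S(\bt)$. Point values are limits of averages over small balls.
This only strengthens the uniqueness statement. It makes no difference for
existence, because for our solution all three expressions in ii) lie in $\sE$.

\begin{theorem}[Existence]\label{thm:existence}
For every $\psi^0\in\sD$ there is a solution $\psi$ of the multi-time system
with $\psi(0,\dots,0)=\psi^0$ and $\psi(\bt)\in\sD$ for all $\bt\in\R^N$. It is
differentiable as a map into $\sE$, and it satisfies each of the $N$ equations
\eqref{eq:system} separately at every point of $\sS_\delta$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Two solutions of the multi-time system with the same value at $\bt=(0,\dots,0)$
agree at every point of $\sS_\delta$.
\end{theorem}

These statements contain Theorems~1 and~2 of \cite{DN}.

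\section{Proofs}\label{sec:proofs}

\subsection{Strategy of proof}

Let all particles evolve in a common time $s$, and switch off particle $j$ when
$s$ reaches $t_j$. The generator of this evolution is
\begin{equation}\label{eq:G}
 G_\bt(s)=\sum_{j:\,s<t_j}\cH_j(s).
\end{equation}
At time $s$, the clocks of the particles show
$\bt\wedge s=(t_1\wedge s,\dots,t_N\wedge s)$, where $\wedge$ denotes the
minimum. We define $\psi(\bt)$ as the state that remains when all particles have
been switched off.

To see why this works, take $N=2$ and $t_2<t_1$. Differentiation with respect to
$t_2$ inserts the operator $\cH_2(t_2)$ into the evolution at $s=t_2$. The
equation \eqref{eq:system} asks for the same operator at the end, $s=t_1$. We
therefore insert it at an intermediate time $s$ and pair the result with a test
function supported in $S(\bt)$. The derivative with respect to $s$ contains the
commutator $[\cH_2(t_2),\cH_1(s)]$, tested against the backward evolution of the
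test function. The latter is supported in $S(\bt\wedge s)$, where the commutator
vanishes. The argument for general $N$ is the same.

\subsection{Dynamics of the single-time equation}

We begin with two lemmas on the operators $\cH_j(t)$, which are symmetric on
$\sE$.

\begin{lemma}\label{lem:bounds}
Each $\cH_j(t)$ maps $\sE$ into itself. For every $n\in\N_0$ there is a constant
$C_n$ such that, for all $u\in\sE$ and $s,t\in\R$,
\begin{gather}
 \|[\Lambda^n,\cH_j(t)]u\|\le C_n\|u\|_n,\label{eq:comm}\\
 \|\cH_j(t)u\|_n\le C_n\|u\|_{n+1},\qquad
 \|(\cH_j(t)-\cH_j(s))u\|_n\le C_n|t-s|\,\|u\|_{n+1}.\label{eq:cont}
\end{gather}
\end{lemma}

\begin{proof}
The operator $\cH_j^0$ commutes with $\Lambda$ and is bounded relative to it, so
only the field needs attention. The standard relations
$\|a(g)\xi\|\le\|\omega^{-1/2}g\|_{L^2}\|\cH_f^{1/2}\xi\|$ and
$\|a^\dagger(g)\xi\|^2=\|a(g)\xi\|^2+\|g\|_{L^2}^2\|\xi\|^2$ on $\F$, applied at
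each $X$, give
\begin{equation}\label{eq:field}
 \|\Phi_j(g)u\|\le c(g)\,\|u\|_1,\qquad
 c(g):=2\,\|(1+\omega^{-1})^{1/2}g\|_{L^2}.
\end{equation}
Take the Fourier transform in $X$, with dual variable $p\in\R^{3N}$. Then
$\Lambda$ is multiplication by $\lambda=1+|p|+\sum_q\omega(\bk_q)$, and
\begin{align*}
 (\Phi_j(g)u)^{(\nu)}(p;\bk_1,\dots,\bk_\nu)
 ={}&\sqrt{\nu+1}\int\overline{g(\bk)}\,
 u^{(\nu+1)}(p-\bk^{(j)};\bk,\bk_1,\dots,\bk_\nu)\,d^3\bk\\
 &+\frac1{\sqrt\nu}\sum_{q=1}^\nu g(\bk_q)\,
 u^{(\nu-1)}(p+\bk_q^{(j)};\bk_1,\dots,\widehat{\bk_q},\dots,\bk_\nu).
\end{align*}
Here $\bk^{(j)}\in\R^{3N}$ has $\bk$ in the $j$-th slot and zeros elsewhere, and
the hat marks an omitted variable. Consider a term in which a boson of momentum
$\bk$ is created or annihilated, and let $\lambda'\geq1$ be the value of the
multiplier at the argument of $u$. Then
$|\lambda-\lambda'|\le|\bk|+\omega(\bk)\le2\omega(\bk)$. For $n\ge1$ the
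binomial formula gives
$|\lambda^n-\lambda'^{\,n}|\le(1+2\omega(\bk))^n\lambda'^{\,n-1}$. Hence,
pointwise in this representation and in each spinor component,
\[
 \big|[\Lambda^n,\Phi_j(g)]u\big|\le
 \Phi_j\big((1+2\omega)^n|g|\big)\,\Lambda^{n-1}|u|.
\]
With $c_n(g):=c((1+2\omega)^ng)$, the bound \eqref{eq:field} now yields
\[
 \|[\Lambda^n,\Phi_j(g)]u\|\le c_n(g)\|u\|_n,\qquad
 \|\Phi_j(g)u\|_n\le2c_n(g)\|u\|_{n+1}.
\]
Apply this to $g_t$ and to $g_t-g_s$, using $|g_t|=|g_0|$ and
$|g_t-g_s|\le|t-s|\,\omega|g_0|$. The constants are finite, also for $\mu=0$,
because $\hat\rho$ is a Schwartz function and $\omega^{-2}$ is locally
integrable on $\R^3$.
\end{proof}

\begin{lemma}\label{lem:local}
For $j\ne l$, the commutator $[\cH_j(t),\cH_l(s)]$ acts on $\sE$ as
multiplication by a function that vanishes where $|\bx_j-\bx_l|>\delta+|t-s|$.
\end{lemma}

\begin{proof}
Only the two field terms fail to commute. Since $|\hat\rho|^2$ is even, the
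canonical commutation relations give
\[
 [\varphi_j(t),\varphi_l(s)]=-2iD(t-s,\bx_j-\bx_l),\qquad
 D(\tau,\bz)=\int|\hat\rho(\bk)|^2\,
 \frac{\sin(\omega(\bk)\tau)}{\omega(\bk)}\,e^{i\bk\cdot\bz}\,d^3\bk.
\]
The function $D$ is a smooth solution of
$(\partial_\tau^2-\triangle_\bz+\mu^2)D=0$. Its data $D(0,\bz)=0$ and
$\partial_\tau D(0,\bz)=\int\rho(\by)\rho(\by+\bz)\,d^3\by$ vanish for
$|\bz|\ge\delta$. The Klein-Gordon equation has propagation speed at most one
(see \cite[Sec.~2.4.3]{Evans}, with $\mu^2D^2$ added to the energy density), so
$D(\tau,\bz)=0$ for $|\bz|>\delta+|\tau|$.
\end{proof}

For the rest of this subsection, $\bt$ is either a point of $\R^N$ or
$\binf=(\infty,\dots,\infty)$. The latter gives the equal-time Hamiltonian
$G_{\binf}(s)=\sum_j\cH_j(s)$. A \emph{trajectory} of $G_\bt$ is a continuous
curve $v:\R\to\sE$ that satisfies $i\dot v(s)=G_\bt(s)v(s)$ in $\sE$ for
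$s\notin\{t_1,\dots,t_N\}$. Differential identities are always understood away
from these finitely many times. If $v$ is a trajectory and $w$ is a continuous,
piecewise differentiable curve in $\sH$, then
\begin{equation}\label{eq:pairing}
 i\frac{d}{ds}\langle v,w\rangle=\langle v,i\dot w\rangle-\langle G_\bt v,w\rangle.
\end{equation}

\begin{lemma}\label{lem:flow}
For every $r\in\R$ and $f\in\sE$ there is exactly one trajectory
$s\mapsto U_\bt(s,r)f$ of $G_\bt$ with value $f$ at $s=r$. The linear maps
$U_\bt(s,r):\sE\to\sE$ preserve the scalar product and satisfy
\begin{equation}\label{eq:growth}
 U_\bt(s,r')U_\bt(r',r)=U_\bt(s,r),\qquad
 \|U_\bt(s,r)f\|_n\le e^{NC_n|s-r|}\|f\|_n.
\end{equation}
Moreover, $U_\bt(s,r)f\in\sE$ depends continuously on $(r,f)\in\R\times\sE$.
\end{lemma}

\begin{proof}
Write $G=G_\bt$ and $U=U_\bt$. By \eqref{eq:pairing}, the scalar product of two
trajectories is constant. This gives uniqueness, and with it the algebraic
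properties of $U$.

For existence, let $\Pi_R$ be the spectral projection of $\Lambda$ onto $[1,R]$.
On its range, $\Pi_RG(s)$ is bounded and piecewise norm continuous by
\eqref{eq:cont}. So $i\dot u_R=\Pi_RGu_R$, $u_R(r)=\Pi_Rf$, has a global
solution in that range. As $G$ is symmetric and $\Pi_R$ commutes with $\Lambda$,
\eqref{eq:comm} gives
\[
 \Big|\frac{d}{ds}\|u_R\|_n^2\Big|
 =2\big|\im\langle\Lambda^nu_R,[\Lambda^n,G]u_R\rangle\big|
 \le2NC_n\|u_R\|_n^2.
\]
Thus $\|u_R(s)\|_n\le e^{NC_n|s-r|}\|f\|_n$ for all $R$ and $n$. The error
$e_R:=i\dot u_R-Gu_R=(\Pi_R-1)Gu_R$ therefore satisfies
$\|e_R\|\le R^{-1}\|Gu_R\|_1=O(R^{-1})$, locally uniformly in $s$. For
$d=u_R-u_{R'}$ it follows that
\[
 \frac{d}{ds}\|d\|^2=2\im\langle d,e_R-e_{R'}\rangle=O(R^{-1}+R'^{-1}),
\]
and $d(r)\to0$ as $R,R'\to\infty$. So $u_R$ converges in $\sH$, locally
uniformly in $s$. Because $\|d\|_n^2\le\|d\|\,\|d\|_{2n}$, it does so in $\sE$
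as well. The limit satisfies $u(s)=f-i\int_r^sG(\tau)u(\tau)\,d\tau$, hence is a
trajectory, and it inherits the bound in \eqref{eq:growth}. Continuity follows
from this bound and the identity
$U(s,r')f'-U(s,r)f=U(s,r')\big(f'-U(r',r)f\big)$.
\end{proof}

The next lemma says that no particle moves faster than light, measured by its
own clock, and that the backward evolution therefore stays in $\sS_\delta$.

\begin{lemma}\label{lem:support}
Let $v$ be a trajectory of $G_\bt$.
\begin{enumerate}
\item For all $r,s\in\R$ and $Y\in\supp v(s)$ there is an $X\in\supp v(r)$ with
$|\bx_j-\by_j|\le|t_j\wedge s-t_j\wedge r|$ for all $j$. In particular,
$U_\bt(s,r)$ maps $\sD$ into itself.
\item If $\bt\in\R^N$, $b\ge\max_jt_j$, and $\supp v(b)\subset S(\bt)$, then
$\supp v(s)\subset S(\bt\wedge s)$ for all $s\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $r\ne s$, let $\sigma$ be the sign of $s-r$, and put
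$d_j(\tau)=|t_j\wedge s-t_j\wedge\tau|$. Suppose that there is no such $X$.
Then, for some $\varepsilon>0$, the set
$\{X:|\bx_j-\by_j|\le d_j(r)+2\varepsilon\text{ for all }j\}$ is disjoint from
$\supp v(r)$. Choose a smooth non-increasing function $h$ that equals $1$ on
$(-\infty,\varepsilon]$ and $0$ on $[2\varepsilon,\infty)$, and set
\[
 \chi(\tau,X)=\prod_{j=1}^Nh\big(|\bx_j-\by_j|-d_j(\tau)\big).
\]
For $\tau$ between $r$ and $s$ we have
$\sigma\partial_\tau\chi=-\sum_{j:\,\tau<t_j}|\nabla_j\chi|$. Multiplication by
$\chi(\tau,\cdot)\in C_c^\infty(\R^{3N})$ preserves $\sE$ and commutes with the
field, and $i[\cH^0_j,\chi]=\balpha_j\cdot\nabla_j\chi$ is a Hermitian matrix of
norm $|\nabla_j\chi|$. Therefore
\[
 \sigma\frac{d}{d\tau}\langle v,\chi v\rangle
 =\sum_{j:\,\tau<t_j}\big\langle v,
 \big(\sigma\balpha_j\cdot\nabla_j\chi-|\nabla_j\chi|\big)v\big\rangle\le0.
\]
The non-negative quantity $\langle v,\chi v\rangle$ vanishes at $\tau=r$, and
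hence at $\tau=s$. Since $\chi(s,\cdot)=1$ near $Y$, this contradicts
$Y\in\supp v(s)$.

2. Let $Y\in\supp v(s)$ and write $s_j=t_j\wedge s$. By part~1 there is an
$X\in S(\bt)$ with $|\bx_j-\by_j|\le t_j-s_j$ for all $j$. Suppose $s_j<s_l$.
Then $s_j=t_j<t_l$, so $\by_j=\bx_j$ and
\[
 |\by_j-\by_l|\ge|\bx_j-\bx_l|-(t_l-s_l)>\delta+s_l-s_j.
\]
This means that $Y\in S(\bt\wedge s)$.
\end{proof}

\subsection{Construction of the multi-time evolution}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $\bt\in\R^N$. Since $G_\bt(s)=G_{\binf}(s)$ for $s<\min_jt_j$, there is a
unique trajectory $u_\bt$ of $G_\bt$ with
$u_\bt(s)=U_{\binf}(s,0)\psi^0$ for $s\le\min_jt_j$. It is constant for
$s\ge\max_jt_j$, and we define
\[
 \psi(\bt):=u_\bt(b)\qquad\text{for any }b>\max_jt_j.
\]
Then $\psi(0,\dots,0)=\psi^0$, and $\psi(\bt)\in\sD$ by
Lemma~\ref{lem:support}.

\medskip\noindent\emph{Step 1: Time derivatives.}
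Let $\bt,\bt'\in\R^N$. Apply \eqref{eq:pairing} to $v=U_\bt(\cdot,s)\eta$, with
arbitrary $\eta\in\sE$, and $w=u_{\bt'}$. Integrate up to $s$ from a time so
early that $u_\bt$ and $u_{\bt'}$ still agree. In view of \eqref{eq:G}, the
result is Duhamel's formula
\begin{equation}\label{eq:duhamel}
 u_{\bt'}(s)-u_\bt(s)=-i\sum_{j=1}^N\int_{t_j\wedge s}^{t'_j\wedge s}
 U_\bt(s,\tau)\,\cH_j(\tau)\,u_{\bt'}(\tau)\,d\tau.
\end{equation}
By \eqref{eq:cont} and \eqref{eq:growth}, it shows that
$\|u_{\bt'}(s)-u_\bt(s)\|_n=O(|\bt'-\bt|)$ for every $n$, locally uniformly in
$s$, as $\bt'\to\bt$. Now take $s=b$ and $\bt'$ close to $\bt$. Replacing
$u_{\bt'}$ by $u_\bt$ under the integral costs $O(|\bt'-\bt|^2)$ in every norm.
The new integrands do not depend on $\bt'$ and are continuous in $\tau$. Hence
$\psi:\R^N\to\sE$ is differentiable, with
\begin{equation}\label{eq:derivative}
 i\partial_{t_j}\psi(\bt)=U_\bt(b,t_j)\,\cH_j(t_j)\,u_\bt(t_j).
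\end{equation}
Together with Lemma~\ref{lem:bounds}, this proves i) and ii) of
Definition~\ref{def:solution}.

\medskip\noindent\emph{Step 2: Evolution equations.}
Fix $j$, let $\eta\in\sD$ be supported in $S(\bt)$, and put
\[
 v(s)=U_\bt(s,b)\eta,\qquad
 F(s)=\langle v(s),\cH_j(t_j)u_\bt(s)\rangle.
\]
Then $F(b)=\langle\eta,\cH_j(t_j)\psi(\bt)\rangle$, while
$F(t_j)=\langle\eta,i\partial_{t_j}\psi(\bt)\rangle$ by \eqref{eq:derivative}.
For $t_j<s<b$, the identity \eqref{eq:pairing} gives
\begin{equation}\label{eq:key}
 i\dot F(s)=\sum_{l:\,s<t_l}
 \big\langle v(s),[\cH_j(t_j),\cH_l(s)]\,u_\bt(s)\big\rangle=0.
\end{equation}
Indeed, in each term the $j$-th and $l$-th entries of $\bt\wedge s$ are the
distinct times $t_j$ and $s$. So $|\bx_j-\bx_l|>\delta+|s-t_j|$ on
$\supp v(s)\subset S(\bt\wedge s)$ by Lemma~\ref{lem:support}, and the
commutator vanishes there by Lemma~\ref{lem:local}.

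Thus $F(t_j)=F(b)$. As $\eta$ was arbitrary, the continuous functions
$i\partial_{t_j}\psi(\bt)$ and $\cH_j(t_j)\psi(\bt)$ agree on $S(\bt)$. Summing
over $j\in P$ gives iii).
\end{proof}

\subsection{Uniqueness of solutions}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
By linearity it suffices to consider a solution $\psi$ with
$\psi(0,\dots,0)=0$. Let $\bt\in\R^N$ or $\bt=\binf$, and put
$w(s)=\psi(\bt\wedge s)$. For $s\notin\{t_1,\dots,t_N\}$, the set $\{j:s<t_j\}$
consists of exactly those particles whose time in $\bt\wedge s$ equals $s$. It
is therefore a union of blocks at every point of $S(\bt\wedge s)$. The chain
rule and iii) give $i\dot w(s)=G_\bt(s)w(s)$ on $S(\bt\wedge s)$. By
\eqref{eq:pairing},
\begin{equation}\label{eq:constant}
 s\mapsto\langle v(s),\psi(\bt\wedge s)\rangle\quad\text{is constant}
\end{equation}
for every trajectory $v$ of $G_\bt$ such that $v(s)\in\sD$ and
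$\supp v(s)\subset S(\bt\wedge s)$ for all $s$.

First take $\bt=\binf$, for which $S(\bt\wedge s)=\R^{3N}$, and
$v=U_{\binf}(\cdot,a)\eta$ with $a\in\R$ and $\eta\in\sD$. Comparing $s=a$ with
$s=0$ in \eqref{eq:constant} shows that $\psi(a,\dots,a)=0$.

Now take $\bt\in\R^N$, $a=\min_jt_j$, $b=\max_jt_j$, and $\eta\in\sD$ supported
in $S(\bt)$. By Lemma~\ref{lem:support}, \eqref{eq:constant} applies to
$v=U_\bt(\cdot,b)\eta$, and gives
\[
 \langle\eta,\psi(\bt)\rangle=\langle v(a),\psi(a,\dots,a)\rangle=0.
\]
So $\psi(\bt)$ vanishes almost everywhere on the open set $S(\bt)$, and all its
point values there are zero.
\end{proof}

\end{document}
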